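\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\chim}{\chi_{\rm m}}
\newcommand{\chis}{\chi_{\square}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Growth of the chromatic number of space]{Growth of the chromatic number of Euclidean space with the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
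The chromatic number $\chi(\R^n)$ is the least number of colors needed to color $\R^n$ so that points at distance one receive different colors. It is not known whether it is strictly increasing in $n$, and the known asymptotic bounds only force an increase after a number of steps proportional to $n$. We prove that $O(\log n)$ steps suffice. More precisely, we show that $\chi(\R^{n+k})\geq C^{-1}n^{-5}e^{ck}\chi(\R^n)$ with universal constants $c,C>0$. The inequality is proved for measurable colorings and carried over to arbitrary ones by a theorem of Davies. We also show that periodic colorings which are constant on small cubes are optimal, up to a polynomial factor and a shift of the dimension by two. The case of one single step remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hadwiger--Nelson problem asks for the least number $\chi(\R^n)$ of colors with which $\R^n$ can be colored in such a way that no two points at distance one have the same color. The answer is only known for $n=1$. In the plane it was recently shown to be either six or seven~\cite{OAI26}. For large $n$, Frankl and Wilson~\cite{FW81} proved that the growth is exponential, and the classical bounds are
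\begin{equation}
(1.239+o(1))^n\leq\chi(\R^n)\leq(3+o(1))^n,
\label{eq:known}
\end{equation}
due to Raigorodskii~\cite{Rai00} and to Larman and Rogers~\cite{LR72}. Both sides have lately been improved, see~\cite{Dav26a,Dav26b} and the references there, but the two bases are still different.

Little is known on how these numbers compare with each other. The sequence $\chi(\R^n)$ is non-decreasing, since a coloring can be restricted to a hyperplane. Whether it is \emph{strictly} increasing is an open problem, which has for instance appeared in modal logic~\cite{AGH25}. From bounds such as~\eqref{eq:known} one gets $\chi(\R^{n+k})>\chi(\R^n)$ when $k\geq\alpha n$ for a certain $\alpha>0$, and we are not aware of any better result. In this paper we compare two dimensions directly, without knowing the size of either chromatic number.

Let us first introduce the other quantities which will play a role. We call $\chim(\R^n)$ the least number of colors when the color classes are required to be Lebesgue measurable. We call $\chis(\R^n)$ the least number of colors when the coloring is required to be periodic and constant on the half-open cubes of some grid $h\Z^n$. Then
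$$\chi(\R^n)\leq\chim(\R^n)\leq\chis(\R^n).$$
Following~\cite{LR72}, we let $m_1(\R^n)$ be the supremum of the upper densities $\limsup_{R\to\infty}|A\cap[-R,R]^n|/(2R)^n$ of the measurable sets $A$ containing no two points at distance one. We refer to~\cite{BPT15,Dav26a} for estimates on this number. In a measurable coloring with $q$ colors, one class has upper density at least $1/q$, so that
\begin{equation}
\chim(\R^n)\geq\frac1{m_1(\R^n)}.
\label{eq:trivial}
\end{equation}
Our results are the following.

\begin{itemize}[leftmargin=*]
\item \textsl{(Growth)} Adding $k$ dimensions \textbf{multiplies the chromatic number by $e^{ck}$}, up to a polynomial factor in $n$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}). In particular
$$\boxed{\chi(\R^{n+k})>\chi(\R^n)\qquad\text{as soon as $k\geq C\log(2n)$,}}$$
and the same holds for $\chim$.

\smallskip

\item \textsl{(Cubical colorings)} We have $\chis(\R^n)\leq Cn^3/m_1(\R^{n+2})$. Thus the four sequences $\chi$, $\chim$, $\chis$ and $1/m_1$ have \textbf{the same exponential growth rates} (Corollary~\ref{cor:rates}).

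\smallskip

\item \textsl{(Opening a gap)} From a set avoiding the distance one in $\R^{d+2}$ we construct a set of comparable density in $\R^d$ which avoids \textbf{a whole interval of distances}, of width at least $e^{-Cd^2}$ (Theorem~\ref{thm:gap}).
\end{itemize}

\medskip

We do not prove that $\chi(\R^{n+1})>\chi(\R^n)$. Our method loses a power of $n$ when a dense set is turned into a coloring, and about $\log n$ dimensions are needed to recover it.

The idea is to replace the restriction to a subspace by a better operation. Let $A\subset\R^n\times\R^k$ avoid the distance one and let
\begin{equation}
A_x:=\{z\in\R^k\ :\ (x,z)\in A\}
\label{eq:fiber}
\end{equation}
be its fibers. If $B\subset\R^n$ is such that any two fibers above $B$ contain a pair of points at distance $r<1$, then $B$ avoids the distance $\sqrt{1-r^2}$. This can hold although the fibers above $B$ are exponentially sparse, in which case $B$ is exponentially denser than $A$. The difficulty is that one and the same $r$ must serve for all the fibers, whereas $A$ could have structure on arbitrarily many scales. We spend two dimensions to reduce the number of scales to a polynomial in $n$, and then select a scale in the remaining ones.

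In the next section we state all our results. Sections~\ref{sec:gap} and~\ref{sec:gain} contain the two steps which we have just described, and Section~\ref{sec:coloring} the construction of the coloring. The letters $c$ and $C$ denote positive universal constants, whose value may change from line to line.

\section{Main results}

\subsection{Comparison of two dimensions}

Our main result bounds the most restrictive of the three chromatic numbers in $\R^n$ by the density in $\R^{n+k}$.

\begin{theorem}[Comparison of two dimensions]\label{thm:main}
There are constants $c,C>0$ such that, for all $n\geq1$ and $k\geq2$,
\begin{equation}
\boxed{\chis(\R^n)\leq\frac{C\,n^5\,e^{-ck}}{m_1(\R^{n+k})}}
\label{eq:main}
\end{equation}
and
\begin{equation}
m_1(\R^{n+k})\leq C\,n^2\,e^{-ck}\,m_1(\R^n).
\label{eq:main_density}
\end{equation}
In addition,
\begin{equation}
\chis(\R^n)\leq\frac{C\,n^3}{m_1(\R^{n+2})}.
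\label{eq:main_two}
\end{equation}
\end{theorem}

To deal with non-measurable colorings we rely on the transfer theorem of Davies~\cite[Thm.~1.1]{Dav26a}. We only need the following consequence of it, which is also the way it is used in~\cite[Sec.~8]{Dav26a}: the bound~\eqref{eq:trivial} remains true for arbitrary colorings, that is,
\begin{equation}
\chi(\R^d)\geq\frac1{m_1(\R^d)}\qquad\text{for $d\geq3$.}
\label{eq:Davies}
\end{equation}
Neither Theorem~\ref{thm:main} nor our statements on $\chim$ depend on~\eqref{eq:Davies}.

\begin{corollary}[Growth of the chromatic number]\label{cor:growth}
For all $n\geq1$ and $k\geq2$ we have
\begin{equation}
\boxed{\chi(\R^{n+k})\geq\frac{e^{ck}}{Cn^5}\,\chi(\R^n),\qquad\chim(\R^{n+k})\geq\frac{e^{ck}}{Cn^5}\,\chim(\R^n).}
\label{eq:growth}
\end{equation}
There is a constant $C'$ such that
\begin{equation}
\chi(\R^{n+k})>\chis(\R^n)\geq\chi(\R^n)\qquad\text{for all $k\geq C'\log(2n)$.}
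\label{eq:strict}
\end{equation}
In particular, for large $N$ the inequality $\chi(\R^{n+1})>\chi(\R^n)$ holds for at least $cN/\log N$ values of $n\leq N$.
\end{corollary}

Note that~\eqref{eq:strict} says more than the absence of long stationary runs. If $\R^{n+k}$ has any proper coloring at all with $q$ colors, then $\R^n$ has one with fewer than $q$ colors which is periodic and made of cubes.

Erd\H{o}s asked whether $\chi(\R^n)^{1/n}$ converges~\cite{Erd81}. The next statement shows that this is in fact a question on densities.

\begin{corollary}[Growth rates]\label{cor:rates}
The four sequences
$$\chi(\R^n)^{\frac1n},\qquad\chim(\R^n)^{\frac1n},\qquad\chis(\R^n)^{\frac1n},\qquad m_1(\R^n)^{-\frac1n}$$
have the same upper limit, and they have the same lower limit.
\end{corollary}

\subsection{Sets avoiding an interval of distances}

For $0\leq\eps\leq1/2$, we say that a set $A$ is \textbf{$\eps$-avoiding} when
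$$\big||x-y|-1\big|>\eps\qquad\text{for all $x,y\in A$.}$$
We denote by $m_1^\eps(\R^d)>0$ the supremum of the upper densities of the measurable $\eps$-avoiding subsets of $\R^d$. It is non-increasing in $\eps$, and $m_1^0=m_1$. A set will be called $L$-periodic when it is invariant under $L\Z^d$. The following facts are standard.

\begin{lemma}[Properties of $m_1^\eps$]\label{lem:pties}
The number $m_1^\eps(\R^d)$ is the supremum of the densities of the $\eps$-avoiding Borel sets which are $L$-periodic for some integer $L$. One such set with $L=2d+2$ has density at least $m_1^\eps(\R^d)/3$. Moreover,
\begin{equation}
m_1^\eps(\R^{d+1})\leq m_1^\eps(\R^d),\qquad 4^{-d}\leq m_1(\R^d)\leq\frac12.
\label{eq:elementary}
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be $\eps$-avoiding, with upper density larger than $\beta$, and let $\ell$ be a positive integer. By averaging over translations, $A$ fills a fraction at least $\beta$ of some cube of side $\ell$. We take a Borel subset of full measure of this piece and repeat it with period $\ell+2$. Different copies are at distance at least $2$, so that we obtain an $\eps$-avoiding set of density at least $\beta(1+2/\ell)^{-d}$. The first two claims follow by letting $\ell\to\infty$ and by taking $\ell=2d$.

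The monotonicity in $d$ follows from Fubini's theorem applied to a periodic set. For the lower bound on $m_1$, take a maximal family of points at mutual distances at least $2$, and the open balls of radius $1/2$ around them. Their union avoids the distance one, and the balls of radius $2$ cover $\R^d$. The upper bound holds because a set avoiding the distance one is disjoint from its translate by a unit vector.
\end{proof}

By the inner regularity of the Lebesgue measure we have $m_1^\eps(\R^d)\to m_1(\R^d)$ as $\eps\to0$, but this argument gives no rate. The next theorem provides a quantitative substitute, at the price of two dimensions.

\begin{theorem}[Opening a gap]\label{thm:gap}
There is a constant $C_1\geq1$ such that, for all $d\geq1$,
\begin{equation}
m_1^{\eps}(\R^d)\geq\frac14\,m_1(\R^{d+2})\qquad\text{with}\qquad\eps=e^{-C_1d^2}.
\label{eq:gap}
\end{equation}
\end{theorem}

Once there is a gap, each dimension which is removed improves the density by a constant factor. The width of the gap only enters through its logarithm, which counts the scales that we have to inspect.

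\begin{theorem}[Gain of density]\label{thm:gain}
For all $n\geq1$, $k\geq0$ and $0<\eps\leq1/4$, we have
\begin{equation}
\boxed{m_1^\eps(\R^n)\geq\frac{e^{ck}}{C\log\big((n+k)/\eps\big)}\;m_1^{2\eps}(\R^{n+k}).}
\label{eq:gain}
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{thm:gap} (opening a gap)}\label{sec:gap}

The proof combines the decay of the Fourier transform of the circle with a pigeonhole argument over scales, as in Bourgain's work~\cite{Bou86}. It is important here to pigeonhole the entropy, in the spirit of~\cite{Tao16}. For a set of density $\delta$ this needs about $\log(1/\delta)$ scales, whereas the $L^2$ norm would need a power of $1/\delta$, which is exponential in $d$.

\subsubsection*{Step 1. Distances between two well-spread planar sets}
Let $Q=[0,1)^2$ be divided into $K^2$ squares of side $1/K$. For a Borel set $E\subset Q$ of positive measure, let $f_E$ be the function which is equal on each small square to the fraction of this square occupied by $E$, and which vanishes outside of $Q$. We define
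$$S(E):=\int_Q\frac{f_E}{|E|}\log\frac{f_E}{|E|}\ \geq0.$$

\begin{lemma}[Well-spread sets]\label{lem:spread}
There is a constant $C_0\geq2$ with the following property. Let $0<\tau\leq1$ and $K\geq C_0\tau^{-4}$. If $E,F\subset Q$ satisfy $|E|,|F|\geq\tau$ and $S(E),S(F)\leq1/256$, then for every $r\in[1/8,1/4]$ there are $z\in E$ and $z'\in F$ with $|z-z'|=r$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the circle of radius $r$. It is enough to prove that $\langle\1_E,\sigma*\1_F\rangle>0$.

The function $\varphi(y)=y\log y-y+1$ is non-negative, and it is larger than $1/7$ on $[0,1/2]$. Since $S(E)=\int_Q\varphi(f_E/|E|)$, we have $f_E\geq\tau/2$ on $Q$ outside of a set of measure at most $7/256$. The same is true of $f_F$. For $|v|=r$ we have $|Q\cap(Q-v)|\geq9/16$, hence
$$\langle f_E,\sigma*f_F\rangle\geq\frac{\tau^2}4\left(\frac9{16}-\frac{14}{256}\right)\geq\frac{\tau^2}8.$$

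The function $w=\1_E-f_E$ satisfies $\|w\|_{L^2}\leq1$ and has mean zero on each small square. Poincar\'e's inequality on these squares gives $|\langle w,\psi\rangle|\leq K^{-1}\|\nabla\psi\|_{L^2}$, that is, $\|w\|_{H^{-1}}\leq K^{-1}$. By the Cauchy--Schwarz inequality we get $\|w\|_{H^{-1/2}}\leq K^{-1/2}$. Convolution with $\sigma$ is the Fourier multiplier $J_0(r|\xi|)$, and $|J_0(r|\xi|)|\leq C(1+|\xi|^2)^{-1/4}$ for $r\geq1/8$. Therefore $\|\sigma*w\|_{L^2}\leq CK^{-1/2}$. Using the same bound for $F$, we conclude that
$$\langle\1_E,\sigma*\1_F\rangle\geq\frac{\tau^2}8-2CK^{-\frac12},$$
which is positive when $C_0$ is large enough.
\end{proof}

\subsubsection*{Step 2. Choice of the scale}
By Lemma~\ref{lem:pties}, there is a Borel set $A\subset\R^d\times\R^2$ which avoids the distance one, has an integer period and has density
$$\delta\geq\frac12m_1(\R^{d+2})\geq4^{-d-3}.$$
We write $\langle\,\cdot\,\rangle$ for the average over a period cell, and we fix $K=\lceil C_0(4/\delta)^4\rceil$. For $j\geq0$, let $Q_j(z)$ be the square of the grid $K^{-j}\Z^2$ containing $z$, and let
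$$h_j(x,z):=\frac{|A_x\cap Q_j(z)|}{|Q_j(z)|}$$
with $A_x$ as in~\eqref{eq:fiber}. We have $0\leq h_j\leq1$ and $\langle h_j\rangle=\delta$. By Jensen's inequality, the entropies $H_j=\langle h_j\log h_j\rangle$ all lie in $[\delta\log\delta,0]$. Since $h_j$ is the average of $h_{j+1}$ over $Q_j(z)$, we have
$$H_{j+1}-H_j=\langle h_jS_j\rangle,\qquad S_j(x,z):=\frac1{|Q_j(z)|}\int_{Q_j(z)}\frac{h_{j+1}}{h_j}\log\frac{h_{j+1}}{h_j}\ \geq0,$$
with the convention that $S_j=0$ where $h_j=0$. Hence there is an index
$$0\leq j\leq1024\log(1/\delta)\qquad\text{such that}\qquad\langle h_jS_j\rangle\leq\frac\delta{1024}.$$

Call $(x,z)$ good when $h_j(x,z)\geq\delta/4$ and $S_j(x,z)\leq1/256$. The points violating the first condition contribute at most $\delta/4$ to $\langle h_j\rangle$, and so do those violating the second one. Since $h_j\leq1$, the good points have density at least $\delta/2$. We can thus find $z_0\in\R^2$ so that the periodic set
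$$B:=\{x\in\R^d\ :\ (x,z_0)\text{ is good}\}$$
has density at least $\delta/2\geq m_1(\R^{d+2})/4$.

\subsubsection*{Step 3. Conclusion}
Let $s=K^{-j}$ and let $x,y\in B$, possibly equal. After $Q_j(z_0)$ has been rescaled to the unit square, the parts of $A_x$ and $A_y$ which it contains satisfy the assumptions of Lemma~\ref{lem:spread} with $\tau=\delta/4$. For every $r\in[s/8,s/4]$ there are therefore points $(x,z)$ and $(y,z')$ in $A$ with $|z-z'|=r$, and this implies $|x-y|^2+r^2\neq1$. In other words, $B$ avoids all the distances in
$$\left[\sqrt{1-s^2/16}\,,\ \sqrt{1-s^2/64}\right].$$
This interval is contained in $(0,1]$ and has length at least $3s^2/128$. Dividing $B$ by its midpoint, we obtain an $(s^2/100)$-avoiding set of the same density. Finally,
$$\log(1/s)=j\log K\leq C\big(\log(1/\delta)\big)^2\leq Cd^2,$$
and Theorem~\ref{thm:gap} is proved.\qed

\section{Proof of Theorem~\ref{thm:gain} (gain of density)}\label{sec:gain}

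We will use two known results. The first is the theorem of Frankl and R\"odl~\cite[Thm.~1.4]{FR87}. It states that for $0<\eta<1/4$ there is an $\eps_1(\eta)>0$ with the following property. If $l$ is an integer with $\eta k\leq l\leq(1/2-\eta)k$, and if $\cF,\cG$ are two families of subsets of $\{1,\dots,k\}$ such that $|F\cap G|\neq l$ for all $F\in\cF$ and $G\in\cG$, then
\begin{equation}
|\cF|\,|\cG|\leq\big(4-\eps_1(\eta)\big)^k.
\label{eq:FR}
\end{equation}
The second is Borell's reverse hypercontractive inequality~\cite{Bor82}, with the exponents $0$ and $1/2$. If $\gamma$ is the standard Gaussian measure on $\R^k$ and $E$ is a Borel set, it reads
\begin{equation}
\int_{\R^k}\log\left(\int_{\R^k}\1_E\Big(\frac{\xi+\xi'}{\sqrt2}\Big)\,\rd\gamma(\xi')\right)\rd\gamma(\xi)\geq2\log\gamma(E).
\label{eq:Borell}
\end{equation}

\subsubsection*{Step 1. Orthogonal vertices of a cube}
We call parity of a vector of $\{-1,1\}^k$ the parity of the number of its coordinates which are equal to $1$.

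\begin{lemma}[Orthogonal vertices]\label{lem:cube}
There are $0<c_0\leq1/400$ and $k_0$ such that the following holds when $k\geq k_0$ is a multiple of $4$. If $\cF,\cG\subset\{-1,1\}^k$ each have at least $e^{-c_0k}2^{k-1}$ elements, all of one and the same parity, then $v\cdot w=0$ for some $v\in\cF$ and $w\in\cG$.
\end{lemma}

\begin{proof}
We identify vectors with subsets of $\{1,\dots,k\}$. There are integers $a$ and $b$ of the same parity such that $\cF$ contains at least $e^{-c_0k}2^k/(2k+2)$ sets of size $a$, and $\cG$ contains at least as many sets of size $b$. Since $\binom ka\leq2^ke^{-2(a-k/2)^2/k}$, both $a$ and $b$ are within $k/20$ of $k/2$ when $k$ is large. The number $l=(a+b)/2-k/4$ is then an integer of $[k/5,3k/10]$. For $c_0$ small and $k$ large, our two subfamilies violate~\eqref{eq:FR} with $\eta=1/5$. They must therefore contain sets with $|F\cap G|=l$. The symmetric difference of these sets has $k/2$ elements, which means that the two vectors are orthogonal.
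\end{proof}

By a \emph{$k$-cube of radius $\rho$} we mean an isometric copy of $\rho k^{-1/2}\{-1,1\}^k$. Orthogonal vectors correspond to vertices at distance $\sqrt2\rho$.

\subsubsection*{Step 2. Reductions}
Set $N=n+k$. From~\eqref{eq:elementary} we always have
\begin{equation}
m_1^\eps(\R^n)\geq m_1^{2\eps}(\R^N).
\label{eq:section}
\end{equation}
This proves~\eqref{eq:gain} for bounded values of $k$. Using~\eqref{eq:elementary} again to remove up to three dimensions, we may thus assume that $k$ is a multiple of $4$ and is larger than a suitable universal constant. We let
$$\lambda:=e^{-c_0k/10}.$$

Take a $2\eps$-avoiding set in $\R^N$ with integer period and density at least $m_1^{2\eps}(\R^N)/2$. Let $h=1/\lceil2\sqrt N/\eps\rceil$, and let $A$ be the union of the half-open cubes of the grid $h\Z^N$ which meet this set. These cubes have diameter at most $\eps/2$. Hence $A$ is a periodic $\eps$-avoiding set, of density
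$$\delta\geq\frac12m_1^{2\eps}(\R^N).$$
We identify $\R^k$ with $\{0\}\times\R^k\subset\R^N$. With $G$ a standard Gaussian vector in $\R^k$, we define
$$u_t(p):=\bP\big(p+\sqrt t\,G\in A\big),\qquad p\in\R^N.$$
This is the density of the fiber through $p$, at the scale $\sqrt t$.

\subsubsection*{Step 3. Choice of the scale}
First we show that $u_t$ is small everywhere at $t_*:=2/(3k)$. A sphere of $\R^k$ of radius at least $1/\sqrt2$ contains a $(k-4)$-cube of radius $1/\sqrt2$. A fiber $A_x$ contains no two points at distance one. By Lemma~\ref{lem:cube}, applied to its larger parity class, it contains less than a fraction $e^{-c_0(k-4)}$ of the vertices of such a cube. Averaging over the rotations of the sphere, we see that $A_x$ occupies at most this fraction of the sphere. We also have $\bP(t_*|G|^2<1/2)=\bP(|G|^2<3k/4)\leq e^{-k/64}$. Thus, for $k$ large,
\begin{equation}
u_{t_*}(p)\leq e^{-c_0(k-4)}+e^{-k/64}\leq\lambda<\frac12\qquad\text{for all $p$.}
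\label{eq:top}
\end{equation}

Next we look at small $t$. If $p$ is uniformly distributed in a cube of the grid, then $p+\sqrt t\,G$ leaves this cube with probability at most $k\sqrt t/h$. By Markov's inequality,
\begin{equation}
u_t\geq\frac12\quad\text{on at least half of $A$,}\qquad\text{when $t\leq\frac{h^2}{16k^2}$.}
\label{eq:bottom}
\end{equation}

Let $t_j=t_*(1+1/k)^{-j}$ and let $T$ be the first index for which $t_T\leq h^2/(16k^2)$. Then
\begin{equation}
1\leq T\leq Ck\log(N/\eps).
\label{eq:T}
\end{equation}
A pointwise comparison of the Gaussian densities gives
$$u_{t_j}\geq(1+1/k)^{-\frac k2}u_{t_{j+1}}\geq\frac12u_{t_{j+1}}.$$
Consider a point $p\in A$ with $u_{t_T}(p)\geq1/2$, and the largest $j\leq T$ with $u_{t_j}(p)\leq\lambda$. It exists by~\eqref{eq:top}, it is smaller than $T$, and it satisfies $u_{t_j}(p)\geq\lambda/2$. By~\eqref{eq:bottom} and the pigeonhole principle, there is one $t\leq t_*$ such that
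\begin{equation}
\boxed{A_0:=\Big\{p\in A\ :\ \frac\lambda2\leq u_t(p)\leq\lambda\Big\}\quad\text{has density at least $\frac\delta{2T}$.}}
\label{eq:A0}
\end{equation}
This $t$ is fixed from now on. We claim that
\begin{equation}
m_1^\eps(\R^n)\geq\frac{\delta}{172\,T\sqrt\lambda}.
\label{eq:claim}
\end{equation}
Together with~\eqref{eq:T}, this gives~\eqref{eq:gain} with any $c<c_0/20$. When $T\geq\lambda^{-1/2}$ the claim follows from~\eqref{eq:section}, since $\delta\leq m_1^\eps(\R^N)\leq m_1^\eps(\R^n)$ in any case. We may therefore assume that
\begin{equation}
T<\lambda^{-\frac12}.
\label{eq:Tsmall}
\end{equation}

\subsubsection*{Step 4. A random cube}
Let $q$ be uniformly distributed in a period cell of $A$, let $\rho=\sqrt{t/2}\,|G|$, let $O$ be uniform in the orthogonal group of $\R^k$, and let $v,v'$ be uniform in $\{-1,1\}^k$. All these variables are taken independent. We consider the cube
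$$q+\rho k^{-\frac12}O\{-1,1\}^k,$$
which lies in one fiber. We call $D=D(q,\rho,O)$ the fraction of its vertices which belong to $A$, and $p,p'$ the vertices with indices $v,v'$. Modulo the period, $p$ is uniformly distributed and independent of $(\rho,O,v,v')$. The vector $p-q$ is Gaussian, with covariance $t/2$ times the identity. The event $\cE=\{p\in A_0\}$ has probability at least $\delta/(2T)$.

\begin{lemma}[The cube is sparse, but not too sparse]\label{lem:window}
Let $\cW$ be the event that
$$e^{-c_0k}\leq D\leq16\sqrt\lambda\qquad\text{and}\qquad2\rho^2\leq\frac34.$$
Then $\bP(\cW\,|\,\cE)\geq3/8$.
\end{lemma}

\begin{proof}
We start with the upper bound on $D$. Let $M$ be the number of coordinates in which $v$ and $v'$ differ, and let $y=2M/k-1$. The vector $p'-p$ has a uniformly distributed direction and has length $\sqrt{(1+y)t}\,|G|$. Given $M$, it is thus Gaussian with covariance $(1+y)t$ times the identity. Hence
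$$\bE[D\,|\,p]=\bP(p'\in A\,|\,p)=\bE_y\big[u_{(1+y)t}(p)\big].$$
If $g_t$ is the density of $\sqrt t\,G$, then $\int g_{(1+y)t}^2/g_t=(1-y^2)^{-k/2}$. For $|y|\leq1/2$, the Cauchy--Schwarz inequality therefore gives
$$u_{(1+y)t}(p)\leq\sqrt{u_t(p)}\,(1-y^2)^{-\frac k4}\leq\sqrt{u_t(p)}\;e^{ky^2/3}.$$
Now $ky$ is a sum of $k$ independent random signs. The even moments of $\sqrt k\,y$ are bounded by those of a standard Gaussian, so that $\bE\,e^{ky^2/3}\leq\sqrt3$. We also have $\bP(|y|>1/2)\leq2e^{-k/8}$. For $p\in A_0$ and $k$ large, we obtain $\bE[D\,|\,p]\leq\sqrt{3\lambda}+2e^{-k/8}\leq2\sqrt\lambda$. By Markov's inequality,
\begin{equation}
\bP\big(D>16\sqrt\lambda\ \big|\ \cE\big)\leq\frac18.
\label{eq:bad1}
\end{equation}

For the lower bound we compare $D$ with $u_{t/2}(q)$. We apply~\eqref{eq:Borell} to $E=\{\xi:p+\sqrt t\,\xi\in A\}$, which has Gaussian measure $u_t(p)$. The inner integral is then $u_{t/2}(p+\sqrt{t/2}\,\xi)$, and we find for $p\in A_0$ that
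$$\bE\big[-\log u_{t/2}(q)\ \big|\ p\big]\leq-2\log u_t(p)\leq2\log(2/\lambda).$$
Since $u_{t/2}\leq1$, Markov's inequality gives
\begin{equation}
\bP\big(u_{t/2}(q)<(\lambda/2)^8\ \big|\ \cE\big)\leq\frac14.
\label{eq:bad2}
\end{equation}
On the other hand, $D$ is the probability that $p\in A$ when $(q,\rho,O)$ is given. Consequently,
$$\bP\Big(p\in A,\ D\leq\frac{u_{t/2}(q)}{16T}\Big)=\bE\Big[D\,\1\Big(D\leq\frac{u_{t/2}(q)}{16T}\Big)\Big]\leq\frac{\bE\,u_{t/2}(q)}{16T}=\frac\delta{16T},$$
and thus
\begin{equation}
\bP\Big(D\leq\frac{u_{t/2}(q)}{16T}\ \Big|\ \cE\Big)\leq\frac18.
\label{eq:bad3}
\end{equation}

Finally, $2\rho^2\leq2|G|^2/(3k)$ and $\rho$ is independent of $\cE$. For $k$ large, the law of large numbers yields
\begin{equation}
\bP\big(2\rho^2>3/4\ \big|\ \cE\big)\leq\bP\big(|G|^2>9k/8\big)\leq\frac18.
\label{eq:bad4}
\end{equation}
The four probabilities in~\eqref{eq:bad1}--\eqref{eq:bad4} add up to at most $5/8$. Outside of the corresponding events we have, by~\eqref{eq:Tsmall} and for $k$ large,
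$$D\geq\frac{(\lambda/2)^8}{16T}\geq2^{-12}\lambda^{\frac{17}2}\geq\lambda^{10}=e^{-c_0k},$$
so that $\cW$ holds.
\end{proof}

\subsubsection*{Step 5. Conclusion}
The event $\cW$ only depends on $(q,\rho,O)$. From Lemma~\ref{lem:window} we infer that
$$\frac38\cdot\frac\delta{2T}\leq\bP(\cW\cap\cE)\leq\bP\big(\cW,\ p\in A\big)=\bE\big[D\,\1_{\cW}\big]\leq16\sqrt\lambda\;\bP(\cW),$$
hence $\bP(\cW)\geq\delta/(86\,T\sqrt\lambda)$. It is here that we gain an exponential factor.

Write $q=(x,z)$. By Fubini's theorem, we can fix the values of $(z,\rho,O)$, with $2\rho^2\leq3/4$, so that the set of the $x$'s for which $D\geq e^{-c_0k}$ has density at least $\delta/(86\,T\sqrt\lambda)$. We now have one fixed cube in $\R^k$. For each of these $x$'s, the fiber $A_x$ contains at least $e^{-c_0k}2^{k-1}$ vertices of this cube which have the same parity. Keeping the more frequent of the two parities, we obtain a periodic set $B\subset\R^n$ of density at least $\delta/(172\,T\sqrt\lambda)$.

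Let $x,x'\in B$. By Lemma~\ref{lem:cube}, the fibers $A_x$ and $A_{x'}$ contain two points at distance $\sqrt2\rho$. Since $A$ is $\eps$-avoiding, we have
$$\sqrt{|x-x'|^2+2\rho^2}\notin[1-\eps,1+\eps].$$
Let $a=\sqrt{1-2\rho^2}\geq1/2$. If $|x-x'|=as$, the number on the left equals $\sqrt{a^2s^2+1-a^2}$, which lies between $1$ and $s$. Therefore $|s-1|>\eps$, that is, $B/a$ is $\eps$-avoiding. This proves~\eqref{eq:claim}, hence Theorem~\ref{thm:gain}.\qed

\section{Proof of Theorem~\ref{thm:main} and of its corollaries}\label{sec:coloring}

\subsubsection*{Step 1. From a dense set to a coloring}
We use the classical method of covering by random translates, see~\cite{ER62,LR72}. The gap allows us to cover only finitely many points.

\begin{lemma}[Covering]\label{lem:cover}
For $n\geq1$ and $0<\eps\leq1/2$, we have
$$\chis(\R^n)\leq\frac{Cn\log(n/\eps)}{m_1^\eps(\R^n)}.$$
\end{lemma}

\begin{proof}
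By Lemma~\ref{lem:pties} there is an $\eps$-avoiding set $B$ of period $L=2n+2$ and of density $\beta\geq m_1^\eps(\R^n)/3$. Let $M=\lceil2L\sqrt n/\eps\rceil$. The grid $(L/M)\Z^n$ has $M^n$ points modulo the period, and its cubes have diameter at most $\eps/2$. Take $\nu=\lfloor\beta^{-1}n\log M\rfloor+1$ independent uniform translates of $B$. The expected number of grid points which are not covered, modulo the period, is at most $M^ne^{-\beta\nu}<1$. Hence some choice of $\nu$ translates covers the whole grid.

We give to each half-open cube the index of the first translate which contains its lowest corner. This coloring is periodic. If two points at distance one had the same color, the corners of their cubes would belong to the same translate of $B$ and would be at a distance in $[1-\eps,1+\eps]$, which is impossible. Thus $\chis(\R^n)\leq\nu$.
\end{proof}

\subsubsection*{Step 2. Proof of Theorem~\ref{thm:main}}
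Let $N=n+k$ with $k\geq2$, and let $2\eps=e^{-C_1N^2}$. Theorem~\ref{thm:gap} with $d=N-2$ gives $m_1(\R^N)\leq4\,m_1^{2\eps}(\R^{N-2})$. We then remove $k-2$ further dimensions by Theorem~\ref{thm:gain}. Since $\log(N/\eps)\leq CN^2$, we obtain
$$m_1(\R^{N})\leq CN^2e^{-ck}\,m_1^\eps(\R^n).$$
We have $m_1^\eps\leq m_1$ and $N\leq n(1+k)$, and any power of $1+k$ can be absorbed by decreasing $c$. This proves~\eqref{eq:main_density}. Inserting the same bound in Lemma~\ref{lem:cover}, we find
$$\chis(\R^n)\leq\frac{CnN^2}{m_1^\eps(\R^n)}\leq\frac{CnN^4e^{-ck}}{m_1(\R^N)},$$
which gives~\eqref{eq:main}. Finally,~\eqref{eq:main_two} follows directly from Theorem~\ref{thm:gap} with $d=n$ and from Lemma~\ref{lem:cover}.\qed

\subsubsection*{Step 3. Proof of Corollary~\ref{cor:growth}}
By~\eqref{eq:main} and~\eqref{eq:trivial},
$$\chim(\R^{n+k})\geq\frac{e^{ck}}{Cn^5}\,\chis(\R^n).$$
Using~\eqref{eq:Davies} in place of~\eqref{eq:trivial}, we get the same bound for $\chi(\R^{n+k})$. Since $\chis\geq\chim\geq\chi$, this implies~\eqref{eq:growth}. The factor on the right is larger than one when $k\geq C'\log(2n)$ with $C'$ large enough, which is~\eqref{eq:strict}. It follows that the sequence $\chi(\R^n)$ increases at least once in every block of $\lceil C'\log(2N)\rceil$ consecutive steps below $N$, whence the last claim.\qed

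\subsubsection*{Step 4. Proof of Corollary~\ref{cor:rates}}
For $n\geq3$ we have, by~\eqref{eq:Davies} and~\eqref{eq:main_two},
$$\frac1{m_1(\R^n)}\leq\chi(\R^n)\leq\chim(\R^n)\leq\chis(\R^n)\leq\frac{Cn^3}{m_1(\R^{n+2})}.$$
The sequence $m_1(\R^n)^{-1/n}$ stays in $[1,4]$ by~\eqref{eq:elementary}. The $n$th roots of the two ends of this chain therefore have the same upper limit and the same lower limit, and the result follows.\qed

\end{document}
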